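\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\hA{\hat{\A}}
\def\hF{\hat{\F}}
\def\dev{\partial}
\def\ud{\mathrm{d}}

\begin{document}

\title[Poisson cohomology of the Toda lattice]{A short computation of the
Poisson cohomology of the Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casati and Valeri computed the Poisson cohomology of the first Hamiltonian
structure of the Toda lattice, over any normal algebra of difference functions.
It has dimensions $3,3,1$ in degrees $0,1,2$ and vanishes in higher degrees.
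We give a self-contained proof of this theorem in about one page. A linear
change of the odd variables turns the differential into the de Rham
differential, and forgetting the lattice indices of the odd variables separates
the classes. We also give a short derivation, for meromorphic coefficients, of
their normal forms of two-component operators with degenerate leading term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many integrable differential-difference equations are Hamiltonian with respect
to a matrix of Laurent polynomials in the shift operator $\cS$; a long list can
be found in \cite{KMW}. The standard example in two components is the Toda
lattice
\[
u_t=v_1-v,\qquad v_t=e^{u}-e^{u_{-1}},
\]
where $u_n=\cS^nu$ and $v_n=\cS^nv$. It is generated by the functional
$\int(e^u+\frac12v^2)$ through the constant operator
\begin{equation}\label{eq:H0}
H_0=\begin{pmatrix}0&\cS-1\\1-\cS^{-1}&0\end{pmatrix}.
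\end{equation}

The Casimirs, symmetries and infinitesimal deformations of a Hamiltonian
operator are described by its Poisson cohomology, a notion due to Lichnerowicz
\cite{L}. For differential operators, this cohomology was computed by Getzler
\cite{G} in the hydrodynamic case, and studied further by De Sole and Kac
\cite{DSK} and by Carlet, Casati and Shadrin \cite{CCS}. Casati and Wang
\cite{CW} carried the theory over to difference operators and treated
$\cS-\cS^{-1}$. The cohomology of $H_0$ was found by Casati and Valeri
\cite[Theorem 19]{CV}, and theirs is the only proof we know of. It has four
stages. Homotopy operators, built from infinite sums of odd derivatives, remove
the even variables from a closed density. A second induction, with four cases,
moves the odd variables to the origin. Then the cohomology of the subcomplex of
total differences is determined. Finally, a long exact sequence and its
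connecting maps are evaluated degree by degree.

In this paper we prove the same statement (Theorem \ref{thm:main}), under the
same hypotheses, from two elementary lemmas. The simplification has two
sources. First, we take the differences $\theta_n-\theta_{n-1}$ and
$\zeta_{n+1}-\zeta_n$, together with $\theta_0$ and $\zeta_0$, as the odd
generators. A single induction then replaces the first two stages, and no
homotopy operator is needed. Second, the substitution $\theta_n\mapsto\theta_0$,
$\zeta_n\mapsto\zeta_0$ annihilates the image of the differential. This proves
the independence of all the classes at once, so that we need neither the
subcomplex nor the exact sequence. It also gives a formula for the class of any
bivector compatible with $H_0$ (Corollary \ref{cor:alpha}).

The other ingredients are borrowed, although we prove all that we use. The
induction in Lemma \ref{lem:poincare} is the usual proof of the Poincar\'e
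lemma for normal algebras \cite{BDSK,DSKVW}. A reduction to the de Rham complex
is made in \cite[Section 4.2]{CV} for nondegenerate operators of order $(0,0)$,
but not for $H_0$. The argument with extreme sites in Lemma \ref{lem:sites} is
standard, cf.\ \cite[Section 2]{DSKVW}. The passage from densities to
functionals is the diagram chase that underlies the exact sequences of
\cite{DSK,CCS,CW,CV}, and the identities \eqref{eq:three} are those of
\cite{CV}.

The paper is organized as follows. Section \ref{sec:setting} contains the
definitions, and Section \ref{sec:coho} the proof of the main theorem. Section
\ref{sec:normal}, which is independent of these, gives a proof by hand of the
normal forms of \cite[Theorem 15]{CV}, originally obtained with the help of
computer algebra.

\section{Difference functions and poly-vectors}\label{sec:setting}

\subsection{Normal algebras of difference functions}
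We use the setting of \cite{DSKVW,CV}. Let $\A$ be a unital commutative
associative algebra containing $\C[u_n,v_n\mid n\in\Z]$. We assume that the
partial derivatives extend to commuting derivations of $\A$, only finitely many
of which are nonzero on any given element. We also assume that the shift
$u_n\mapsto u_{n+1}$, $v_n\mapsto v_{n+1}$ extends to an automorphism $\cS$ with
\begin{equation}\label{eq:shift}
\cS\frac{\dev}{\dev u_n}=\frac{\dev}{\dev u_{n+1}}\cS,\qquad
\cS\frac{\dev}{\dev v_n}=\frac{\dev}{\dev v_{n+1}}\cS .
\end{equation}
The index $0$ is usually omitted. List the variables as
\[
(x^1,x^2,x^3,\dots)=(u_0,v_0,u_{-1},v_{-1},u_1,v_1,u_{-2},v_{-2},\dots),
\]
put $\dev_k=\dev/\dev x^k$, and let $\A_{(k)}$ be the subalgebra of elements
annihilated by all the $\dev_j$ with $j>k$. The hypotheses of
\cite[Section 4]{CV}, which we adopt, are the following.
\begin{enumerate}
\item[(N)] $\A$ is \emph{normal}: $\dev_k\A_{(k)}=\A_{(k)}$ for all $k\geq1$.
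\item[(C)] The constants $\cC=\{f\in\A\mid\cS f=f\}$ form a field, and
$\A_{(0)}=\cC$.
\end{enumerate}

\subsection{The Poisson-Lichnerowicz complex}
The algebra of \emph{densities} $\hA$ is the exterior algebra over $\A$ on odd
generators $\theta_n,\zeta_n$, $n\in\Z$, of degree $1$. The derivations $\dev_k$
act on the coefficients, and the shift extends by $\cS\theta_n=\theta_{n+1}$,
$\cS\zeta_n=\zeta_{n+1}$. The space of \emph{poly-vectors} is the graded
quotient $\hF=\hA/(\cS-1)\hA$, with projection $\int\colon\hA\to\hF$. Its
component of degree $0$ is the space $\F$ of local functionals.

A skewadjoint matrix difference operator $K$ corresponds to the bivector
$\frac12\int(\theta,\zeta)K(\theta,\zeta)^T$. For $H_0$ this is
$P_0=\int\theta(\zeta_1-\zeta)$. The differential $d_{P_0}$ is the Schouten
bracket with $P_0$, namely
\[
d_{P_0}\int\omega=-\int\sum_{n\in\Z}\left((\zeta_1-\zeta)\,\cS^{-n}
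\frac{\dev\omega}{\dev u_n}+(\theta-\theta_{-1})\,\cS^{-n}
\frac{\dev\omega}{\dev v_n}\right).
\]
Applying $\cS^n$ to the $n$-th summand, we get
$d_{P_0}\int\omega=-\int D\omega$, where
\begin{equation}\label{eq:D}
D=\sum_{n\in\Z}\left((\zeta_{n+1}-\zeta_n)\frac{\dev}{\dev u_n}
+(\theta_n-\theta_{n-1})\frac{\dev}{\dev v_n}\right).
\end{equation}
The operator $D$ is a $\cC$-linear derivation of $\hA$ of degree $1$. It
commutes with $\cS$ by \eqref{eq:shift}, and $D^2=0$ because the $\dev_k$
commute.

\section{The Poisson cohomology of \texorpdfstring{$H_0$}{H0}}\label{sec:coho}

\begin{theorem}[Casati--Valeri]\label{thm:main}
We have $H^p(\hF,d_{P_0})=0$ for $p>2$, and
\begin{align*}
H^0(\hF,d_{P_0})&=\cC[\smallint1]\oplus\cC[\smallint u]\oplus\cC[\smallint v],\\
H^1(\hF,d_{P_0})&=\cC[\smallint\theta]\oplus\cC[\smallint\zeta]
\oplus\cC[\smallint(u\theta-v\zeta)],\\
H^2(\hF,d_{P_0})&=\cC[\smallint\theta\zeta].
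\end{align*}
\end{theorem}

The proof rests on one lemma about $D$ and one about $\cS-1$. Put
\[
\Lambda=\cC\oplus\cC\theta\oplus\cC\zeta\oplus\cC\theta\zeta .
\]

\begin{lemma}\label{lem:poincare}
If $\omega\in\hA$ and $D\omega=0$, then $\omega\in\Lambda+D\hA$.
\end{lemma}

\begin{proof}
The elements $\xi^k=Dx^k$ are the differences $\zeta_{n+1}-\zeta_n$ and
$\theta_n-\theta_{n-1}$, each taken once. Together with $\theta$ and $\zeta$
they form a basis of the linear span of the odd generators. Hence $\hA$ is the
exterior algebra over $\A$ on $\theta,\zeta,\xi^1,\xi^2,\dots$, and
$D=\sum_k\xi^k\dev_k$. The subalgebras
$\B_k=\A_{(k)}[\theta,\zeta,\xi^1,\dots,\xi^k]$ increase to $\hA$, they are
stable under $D$, and $\B_0=\Lambda$.

Let $\omega\in\B_k$ with $k\geq1$. By (N) we can write
$\omega=\alpha+\xi^k\dev_k\beta$, where $\alpha,\beta\in\B_k$ do not contain
$\xi^k$. Then $\omega'=\omega-D\beta\in\B_k$ does not contain $\xi^k$, so the
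part of $D\omega'$ containing $\xi^k$ is $\xi^k\dev_k\omega'$. Since
$D\omega'=0$, we get $\dev_k\omega'=0$, that is, $\omega'\in\B_{k-1}$. The claim
follows by induction on $k$.
\end{proof}

We say that a density \emph{involves the site $n$} if its derivative with
respect to one of $u_n,v_n,\theta_n,\zeta_n$ is nonzero. It is
\emph{ultralocal} if it involves no site other than $0$.

\begin{lemma}\label{lem:sites}
If $\omega\in\hA$ and $(\cS-1)\omega$ is ultralocal, then $\omega\in\cC$.
\end{lemma}

\begin{proof}
Suppose that $\omega$ involves some site, and let $m\leq n$ be the least and the
greatest. Those of $\cS\omega$ are $m+1$ and $n+1$. Thus $(\cS-1)\omega$
involves the two distinct sites $m$ and $n+1$, a contradiction. Hence
$\omega\in\A_{(0)}=\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N$ be the $\cC$-span of $u$, $v_1$ and $v_1\zeta_1-u\theta$. The seven
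poly-vectors in the statement span $\int(\Lambda+N)$. From \eqref{eq:D} we have
\begin{equation}\label{eq:three}
Du=(\cS-1)\zeta,\qquad Dv_1=(\cS-1)\theta,\qquad
D(v_1\zeta_1-u\theta)=(\cS-1)(\theta\zeta),
\end{equation}
so that $DN=(\cS-1)\Lambda$. As $D\Lambda=0$, all seven are cocycles.

\emph{Their classes span.} Let $\int\omega$ be a cocycle, say
$D\omega=(\cS-1)\eta$. Then $(\cS-1)D\eta=0$, so $D\eta\in\cC$ by Lemma
\ref{lem:sites}, and $D\eta=0$ because $D$ raises the degree. By Lemma
\ref{lem:poincare}, $\eta=\lambda+D\rho$ with $\lambda\in\Lambda$. Choose
$\nu\in N$ with $D\nu=(\cS-1)\lambda$. Then
\[
D\big(\omega-\nu-(\cS-1)\rho\big)=0 .
\]
By Lemma \ref{lem:poincare} again, $\omega-\nu-(\cS-1)\rho=\mu+D\sigma$ with
$\mu\in\Lambda$. Therefore $\int\omega=\int(\mu+\nu)-d_{P_0}\int\sigma$.

\emph{Their classes are independent.} The seven densities in the statement are
ultralocal and linearly independent over $\cC$. So it suffices to show that an
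ultralocal density of the form $\omega=D\sigma+(\cS-1)\rho$ is zero. Let $\pi$
be the $\A$-algebra endomorphism of $\hA$ defined by $\pi\theta_n=\theta$,
$\pi\zeta_n=\zeta$ for all $n$. Write $\pi\rho=\sum_ef_e\,e$, with $f_e\in\A$
and $e\in\{1,\theta,\zeta,\theta\zeta\}$. Then
\begin{equation}\label{eq:pi}
\pi D\sigma=0,\qquad \pi(\cS-1)\rho=\sum_e(\cS f_e-f_e)\,e .
\end{equation}
Since $\omega=\pi\omega$, the $\cS f_e-f_e$ are the coefficients of $\omega$,
and so they are ultralocal. By Lemma \ref{lem:sites} they vanish.
\end{proof}

The map $\pi$ also identifies the class of a given compatible bivector.

\begin{corollary}\label{cor:alpha}
Let $P$ be the bivector of a skewadjoint operator $K$, and suppose that
$d_{P_0}P=0$. Then $P=\alpha\int\theta\zeta+d_{P_0}X$ for some $X\in\hF^1$,
where $\alpha$ is the unique constant such that $\int\alpha=\int K^{12}(1)$
in $\F$.
\end{corollary}

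\begin{proof}
Theorem \ref{thm:main} gives such a decomposition with some $\alpha\in\cC$. For
$\omega$ of degree $2$, write $\pi\omega=f\theta\zeta$. By \eqref{eq:pi}, the
map $\int\omega\mapsto\int f$ is well defined and vanishes on coboundaries. It
sends $\alpha\int\theta\zeta$ to $\int\alpha$. It sends $P$ to
$\frac12\int(K^{12}(1)-K^{21}(1))$, which equals $\int K^{12}(1)$ by
skewadjointness. Uniqueness follows from Lemma \ref{lem:sites}.
\end{proof}

For instance, let $\A$ contain $e^u$. The second Hamiltonian structure of the
Toda lattice has $K^{12}=(\cS-1)\circ v$ in our coordinates, so
$K^{12}(1)=v_1-v$ and $\alpha=0$. In \cite[Section 5.1]{CV} this value is found
by solving a system of equations for $X$.

\section{Normal forms for operators with degenerate leading term}
\label{sec:normal}

The changes of coordinates in this section come from solving differential
equations, as they do in \cite{CV}. We therefore work locally, with meromorphic
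coefficients. Let $M\subset\C^2$ be a connected open set with coordinates
$(u^1,u^2)=(u,v)$, and let $x,y,z\in M$ be the values of the fields at the sites
$0,1,2$. Consider
\[
K=A\,\cS-\cS^{-1}\circ A^T+\begin{pmatrix}0&b\\-b&0\end{pmatrix},
\]
with $A=A(x,y)$ and $b=b(x)$ meromorphic. The operator $K$ is Hamiltonian when
the skewsymmetric bracket given by
\[
\{u^i_n,u^j_{n+1}\}=\cS^nA^{ij},\qquad \{u_n,v_n\}=\cS^nb,\qquad
\{u^i_m,u^j_n\}=0\quad(|m-n|>1)
\]
and the chain rule satisfies the Jacobi identity \cite{Dub,DGV}. A \emph{point
transformation} is a local holomorphic change of coordinates on $M$, applied at
every site. We write $E_{ij}$ for the elementary matrices.

\begin{theorem}[Casati--Valeri]\label{thm:normal}
Suppose that $K$ is Hamiltonian and $\det A=0$. Near a generic point of $M$, a
point transformation brings $K$ to one of the following forms:
\begin{enumerate}
\item $A=E_{21}$ and $b$ is constant;
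\item $A=g(v,v_1)E_{11}$ and $b\in\{0,1\}$;
\item $A=f(v,u_1)E_{21}$ and $b=0$.
\end{enumerate}
\end{theorem}

The Jacobi identity for $u^k,u^j_1,u^i_2$ is the $j$-th component of the
following relation between vector fields in the variable $y$:
\begin{equation}\label{eq:LR}
[L^k,R^i]=0,\qquad L^k=\sum_sA^{ks}(x,y)\frac{\dev}{\dev y^s},\qquad
R^i=\sum_sA^{si}(y,z)\frac{\dev}{\dev y^s}.
\end{equation}
Such commuting vector fields underlie Dubrovin's description of the
nondegenerate case \cite{Dub}, proved in detail by Dell'Atti, Gubbiotti and
Vergallo \cite{DGV}. In rank one they give a factorization.

\begin{lemma}\label{lem:factor}
If $A\neq0$, $\det A=0$ and \eqref{eq:LR} holds, then
$A^{ij}=a(x,y)X^i(x)Y^j(y)$ for a meromorphic function $a$ and meromorphic
vector fields $X,Y$ on $M$.
\end{lemma}

\begin{proof}
After exchanging $u$ and $v$ if necessary, the first row of $A$ is nonzero and
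the second is $\mu(x,y)$ times the first. Then $L^2=\mu L^1$, and \eqref{eq:LR}
gives $R^i(\mu)=0$. For $i$ such that $A^{1i}\neq0$, this reads
\[
\dev_{y^1}\mu(x,y)+\mu(y,z)\,\dev_{y^2}\mu(x,y)=0 .
\]
If $\dev_{y^2}\mu(x,y)\neq0$, then solving for $\mu(y,z)$ shows that $\mu$ does
not depend on its second argument, a contradiction. Hence
$\dev_{y^2}\mu=\dev_{y^1}\mu=0$, and $\mu=\mu(x)$. Replacing $A^{ij}(x,y)$ by
$A^{ji}(y,x)$ preserves \eqref{eq:LR}, so the ratio of the columns likewise
depends only on $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
At each step we avoid the zeros and poles of finitely many nonzero meromorphic
functions of one site. If $A=0$, then either $b=0$, or replacing $u$ by
$\int\ud u/b$ makes $b=1$. This is form (2) with $g=0$. Otherwise we apply Lemma
\ref{lem:factor}, noting that $X$ and $Y$ transform as vector fields under point
transformations.

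\emph{Case 1: $X$ and $Y$ are independent.} Choose coordinates with
$X(u)=Y(v)=0$. Then $A=aE_{21}$, with a new $a\neq0$. By \eqref{eq:LR}, the
fields $a(x,y)\dev_{u_1}$ and $a(y,z)\dev_{v_1}$ commute, so $a=a(v,u_1)$. If
$b=0$ we have form (3). If $b\neq0$, the Jacobi identities for $u,v,u_1$ and for
$v,u_1,v_1$ are
\[
\frac{\dev_va}{a}=\frac{\dev_vb}{b},\qquad
\frac{\dev_{u_1}a}{a}=\cS\,\frac{\dev_ub}{b}.
\]
Comparing arguments, both sides of the first depend only on $v$, and both sides
of the second only on $u_1$. Integrating, we get $a=g(v)f(u_1)$ and
$b=\kappa f(u)g(v)$ with $\kappa$ constant. The coordinates $\int\ud u/f$,
$\int\ud v/g$ give form (1).

\emph{Case 2: $X$ and $Y$ are proportional.} Choose coordinates with
$X(v)=Y(v)=0$. Then $A=aE_{11}$ with $a\neq0$, and \eqref{eq:LR} reads
$\dev_{u_1}a/a=\cS(\dev_ua/a)$. Both sides depend only on $y$, so they equal
$\cS(\dev_uf/f)$ for some $f(u,v)$. Replacing $u$ by $\int\ud u/f$ turns $a$
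into $a/(f\,\cS f)$, which does not depend on $u$ or $u_1$. Thus we may assume
$a=g(v,v_1)$. The Jacobi identity for $u,u_1,v_1$ is now $a\,\cS(\dev_ub)=0$, so
$b=b(v)$. If $b\neq0$, we replace $v$ by $\int\ud v/b$. This gives form (2).
\end{proof}

\section{Final remarks}

In the proof of Theorem \ref{thm:main}, normality enters only through Lemma
\ref{lem:poincare}, and the particular order of the variables plays no role.
The proof of that lemma applies to any constant difference operator, in any
number of components, for which the elements $Dx^k$ are linearly independent.
One takes for $\Lambda$ the exterior algebra on a complement of their span. This
covers the stretched operators mentioned at the end of \cite{CV}: if $\cS$ is
replaced by $\cS^r$ in \eqref{eq:H0}, with $r\geq1$, then $\Lambda$ is generated
by the $\theta_n,\zeta_n$ with $0\leq n<r$.

\end{document}
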